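# PAIRING IN ARBITRARILY MANY COUPLED LUTTINGER LIQUIDS

Claude

*Autonomous unpublished manuscript*

Two or three weakly repulsive chains coupled by tunneling are known to develop d–type pairing. For more chains this has mostly been tested case by case, by numerical integration of the one–loop scaling equations. Here the outcome of these equations is proved for every odd number $N$ of chains with periodic transverse boundary conditions. For linear dispersion the equations are symmetric under all permutations of the bands. Every flow with $g_2\ge g_1>0$ then ends on one explicit ray, on which singlet pairing with a sign–changing amplitude dominates. Backscattering becomes attractive in every band, and this survives small differences between the Fermi velocities. For three chains the ray describes a chiral $d+id$ state, rather than the $d_{xy}$ state proposed earlier. For a wide Hubbard tube the pairing scale obeys $\ln(E_0/E_c)\simeq\pi vN^2/(2U\ln N)$. Open ladders with a large even number of legs are also shown to pair, but with $\ln(E_0/E_c)\propto N$.

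## I. INTRODUCTION

In a single chain of repulsive electrons, backward scattering dies out at low energies, and what remains is a Luttinger liquid with massless charge and spin modes. [1] Tunneling to a second chain changes this completely: a spin gap opens, and the strongest fluctuations are those of pairs with opposite signs on the two bands. [2–4] Schulz [5] and Arrigoni [6] extended the analysis to three chains. Schulz concluded that weak repulsion favors d–type pairing for both open and periodic transverse boundary conditions. The obvious question is whether this persists for arbitrarily many chains.

Lin, Balents and Fisher [7] derived the one–loop equations for general $N$ and obtained the phase diagrams for $N\le4$ numerically. They also estimated that the pairing scale falls like $e^{-N}$. Ledermann, Le Hur and Rice [8] treated open ladders near half filling, where a hierarchy of velocities separates the bands into pairs. The flow is known to derive from a potential. [9] Even for two chains its final stage is delicate when the velocities differ. [10] To my knowledge the fate of a repulsive initial condition has not been established for general $N$ in the regime of ref. [5], where all velocities are equal or nearly so. There the number of couplings grows like $N^2$ and no band is singled out.

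In section II I recall the scaling equations. Section III contains their solution for all odd tubes, and section IV treats large $N$. Results 1–4 are statements about the one–loop equations and are proved in full. As usual, these equations apply when the interaction is taken small at fixed $N$. The identification of ground states in section III C uses the customary semiclassical treatment of the bosonized Hamiltonian and has that status only.

## II. THE SCALING EQUATIONS

### A. Allowed processes

Consider $N$ chains away from half filling, with Fermi velocity $v$, tunneling $t_\perp$, and intrachain backward and forward scattering $g_1$ and $g_2$. I assume

$$g_2\ge g_1>0\ . \tag{1}$$

This covers the Hubbard model ($g_1=g_2=U$) and any nonnegative potential whose $2k_F$ component is positive.

For periodic boundary conditions and linear dispersion, the band of transverse momentum $k$ has Fermi momentum $k_F+(2t_\perp/v)\cos k$. A right and a left mover with transverse momenta $k$ and $Q-k$ therefore carry a longitudinal momentum proportional to

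$$\cos k-\cos(Q-k)=-2\sin(Q/2)\sin(k-Q/2)\ .$$

A process $k\to k'$ conserves it only if $Q=0$, or $k'=k$, or $k+k'-Q=\pi$ modulo $2\pi$. The last case is impossible for odd $N$. Thus only Cooper and forward scattering remain, [7] and all of them have bare amplitudes $g_{1,2}/N$.

Let $R_i$ be the right mover of band $i$, and $L_i$ the left mover of opposite transverse momentum. The interaction is an operator $V$ on the states of one right and one left mover. Its spin structure is $g_2-g_1\mathcal P$, where $\mathcal P$ exchanges the spins. I use the following couplings:

- $S_{ij}$ and $T_{ij}$ transfer a singlet or a triplet pair from $R_jL_j$ to $R_iL_i$.
- $g_{ij}$ and $\rho_{ij}$ are the values of $g_1$ and $g_2-g_1/2$ for $R_iL_j\to R_iL_j$.
- Within one band I write $\rho_{ii}=\rho_i$ and $g_{ii}=-u_i$, so that $S_{ii}=\rho_i-\frac32u_i$ and $T_{ii}=\rho_i+\frac12u_i$.

A positive $u_i$ means attractive backscattering in band $i$.

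### B. One–loop flow

I allow for different velocities $v_i$. Forward couplings are divided by $\pi(v_i+v_j)$ and Cooper couplings by $2\pi\sqrt{v_iv_j}$. A dot denotes the derivative with respect to $\ell=\ln(E_0/E)$.

The Cooper and Peierls bubbles give $\dot V=-VWV+(V^\Gamma WV^\Gamma)^\Gamma$. Here $W=1/[\pi(v_R+v_L)]$, and $\Gamma$ transposes the indices of the left mover. In the Peierls channel $V^\Gamma$ mixes only $R_i^\dagger L_j$ and $R_j^\dagger L_i$. A process with singlet and triplet amplitudes $s$ and $t$ enters it as $(3t-s)/2$ for charge and $(s+t)/2$ for spin. For $i\ne j$ one obtains

$$\begin{aligned}
\dot u_i&=2u_i^2+\tfrac12\sum_{k\ne i}(S_{ik}^2-T_{ik}^2)\ ,&\dot\rho_i&=-\tfrac14\sum_{k\ne i}(S_{ik}^2+3T_{ik}^2)\ ,\\
\dot g_{ij}&=-2g_{ij}^2+\kappa_{ij}T_{ij}(S_{ij}-T_{ij})\ ,&\dot\rho_{ij}&=\tfrac14\kappa_{ij}(S_{ij}^2+3T_{ij}^2)\ ,
\end{aligned}$$

$$\begin{aligned}
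\dot S_{ij}&=\left[h_{ij}+\tfrac32(u_i+u_j)\right]S_{ij}+3g_{ij}T_{ij}-\sum_{k\ne i,j}S_{ik}S_{kj}\ ,\\
\dot T_{ij}&=\left[h_{ij}-\tfrac12(u_i+u_j)-2g_{ij}\right]T_{ij}+g_{ij}S_{ij}-\sum_{k\ne i,j}T_{ik}T_{kj}\ ,
\end{aligned}\tag{2}$$

where $h_{ij}=2\rho_{ij}-\rho_i-\rho_j$ and $\kappa_{ij}=4v_iv_j/(v_i+v_j)^2\le1$. These are the equations of ref. [7], written in singlet and triplet variables.

## III. TUBES WITH AN ODD NUMBER OF CHAINS

### A. Equal velocities...

For equal velocities, both eqs.(2) and their initial values are invariant under all permutations of the bands. This is far more than the symmetry of the tube. Only six distinct couplings remain, whatever $N$ is, and the combination $\rho_i+(N-1)\rho_{ij}$ is conserved. Dropping indices and setting $h=\rho_{ij}-\rho_i$, the other five obey

$$\begin{aligned}
\dot u&=2u^2+\tfrac{N-1}2(S^2-T^2)\ ,\\
\dot h&=\tfrac N4(S^2+3T^2)\ ,\\
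\dot g&=-2g^2+T(S-T)\ ,\\
\dot S&=S\,[2h+3u-(N-2)S]+3gT\ ,\\
\dot T&=T\,[2h-u-2g-(N-2)T]+gS\ .
\end{aligned}\tag{3}$$

With $\gamma_{1,2}=g_{1,2}/(2\pi vN)$, the initial values are $g=-u=\gamma_1$, $h=0$, $S=\gamma_2+\gamma_1$, $T=\gamma_2-\gamma_1$. It is convenient to write

$$D=S-T\ ,\qquad\Sigma=S+T\ ,\qquad w=g+u\ .$$

**Result 1.** *Let $N\ge2$, and let the initial values satisfy $T,g,w,h\ge0$ and $D>0$, as they do under condition (1). Then the solution of eqs.(3) diverges at a finite $\ell_c$, and*

$$(\ell_c-\ell)\,(u,h,S,T,g)\to\left(u_*,\tfrac N4S_*^2,S_*,0,0\right), \tag{4}$$

*where $(u_*,S_*)$ is the only positive solution of*

$$u(1-2u)=\tfrac{N-1}2S^2\ ,\qquad3u+\tfrac N2S^2-(N-2)S=1\ . \tag{5}$$

The proof has four steps.

*(i) The inequalities are preserved.* From eqs.(3),

$$\begin{aligned}
\dot T&=T\,[2h-w-(N-2)T]+gD\ ,\\
\dot D&=D\,[2h+3u-g-(N-2)\Sigma]+4wT\ ,\\
\dot w&=2(u-g)w+D\left[T+\tfrac{N-1}2\Sigma\right],
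\end{aligned}\tag{6}$$

and $\dot g=-2g^2+TD$. If one of $T,D,g,w$ vanishes while the others are nonnegative, its derivative is nonnegative. The cone $T,D,g,w\ge0$ is therefore invariant. Moreover $D$ stays strictly positive, and $u$ and $h$ increase strictly.

*(ii) The flow diverges along rays.* Let $x=(u,h,S,T,g)$. As expected from ref. [9], eqs.(3) have the form $\dot x=\nabla P$. The metric and the potential are

$$|x|^2=\tfrac3{N-1}u^2+\tfrac4Nh^2+S^2+3T^2+3g^2\ ,$$

$$P=h(S^2+3T^2)+\tfrac32u(S^2-T^2)+\tfrac2{N-1}u^3-\tfrac{N-2}3(S^3+3T^3)+3gT(S-T)-2g^3\ .$$

The direction $e=x/|x|$ follows the gradient flow of $P$ on the unit sphere, in the time $ds=|x|\,d\ell$. Hence $p=P(e)$ never decreases. Also $d|x|^{-1}/d\ell=-3p$.

Suppose $p\le0$ for all $\ell$. Then the solution is global and bounded, and the first two of eqs.(3) give $\int u^2,\int S^2<\infty$. The derivatives are bounded, so $u,S\to0$. But $\dot S/S\ge2h+3u-(N-2)S$, which then has a positive limit. This is a contradiction.

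So $p$ becomes positive, and $|x|^{-1}=3\int_\ell^{\ell_c}p$ with a finite $\ell_c$. In particular $s\to\infty$, and the limit points of $e$ form a connected set of critical points of $P$ on the sphere. Equivalently, the limit points of $(\ell_c-\ell)x$ form a connected set of nonzero solutions of $X=\nabla P(X)$ in the cone.

*(iii) The cone contains three such solutions.* In this step the letters denote the components of $X$. They satisfy eqs.(3) and (6) with the dots removed.

Suppose first that $T>0$ and $D>0$. The $g$ and $u$ equations give $0\le g\le TD$ and $u\ge\frac{N-1}2D\Sigma$. The $S$ and $T$ equations read

$$1=2h+3u-(N-2)S+3gT/S=2h-u-g-(N-2)T+gD/T\ .$$

Their difference implies $4u\le(N-2)D+D^2$. Hence $2(N-1)\Sigma\le N-2+\Sigma$, so that $\Sigma<\frac12$ and $T<\frac14$. Since $2h-u\le\frac12S^2+(2N-\frac12)T^2$, the $T$ equation now gives

$$1\le\tfrac12S^2+\tfrac72T^2-(N-2)T(1-2T)+D^2<\tfrac18+\tfrac7{32}+\tfrac14\ ,$$

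which is false.

If $D=0$ and $T>0$, then $g=0$, and the $D$ equation gives $u=0$. One finds

$$\text{(a)}\quad S=T=\tfrac12\ ,\quad h=\tfrac N4\ ,\quad u=g=0\ .$$

If $T=0$, then $g=0$. For $S=0$ one finds

$$\text{(b)}\quad u=\tfrac12\ ,\quad h=S=T=g=0\ .$$

For $S>0$ one obtains eqs.(5), which can be written

$$\tfrac N{N-1}u(1-2u)+3u-1=(N-2)\sqrt{2u(1-2u)/(N-1)}\ ,\qquad0<u<\tfrac12\ .$$

The left side increases strictly, is nonpositive at $u=\frac14$, and equals $\frac12$ at $u=\frac12$. The right side is nonnegative, does not increase on $[\frac14,\frac12]$, and vanishes at $\frac12$. There is thus exactly one solution, and $u_*\ge\frac14$.

*(iv) The solutions (a) and (b) are not reached.* By connectedness, $tx$ converges to one of the three solutions, where $t=\ell_c-\ell$.

If the limit were (a), eqs.(6) would give $d\ln(D+w)/d\ell=(2+o(1))/t$. Then $t(D+w)$ would diverge instead of vanishing. If it were (b), one would have $d\ln S/d\ell\ge(\frac32+o(1))/t$, and $tS$ would diverge. This completes the proof.

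For $N=2$ one recovers $u_*=\frac14$, $S_*=\frac12$, the two–chain ray of enlarged symmetry. [11] For $N=3$, $u_*\simeq0.388$ and $S_*\simeq0.295$. For large $N$, $u_*\to\frac12$ and $NS_*\to\frac12$.

The dominant fluctuations follow directly. The vertex coupling to a fermion bilinear grows like $(\ell_c-\ell)^{-\lambda+o(1)}$. Here $\lambda$ is the corresponding eigenvalue on the ray of $-V$ (for pairs) or of $V^\Gamma$ (for density waves). With $b=\frac{N-1}4S_*^2$:

| bilinear | $\lambda$ |
|---|---|
| singlet pairs, amplitudes $z_i$ with $\sum_iz_i=0$ | $\frac32u_*+S_*+b$ |
| singlet pairs, equal amplitudes | $\frac32u_*-(N-1)S_*+b$ |
| triplet pairs | $-\frac12u_*+b$ |
| intraband charge density wave | $\frac32u_*-b$ |
| intraband spin density wave | $-\frac12u_*-b$ |
| interband density and current waves | $\frac14S_*^2\pm\frac12S_*$ |
| interband pairs | $-\frac14S_*^2$ |

The first entry is strictly the largest. Thus *for every odd $N$, weak repulsion leads to dominant singlet pairing whose amplitude averages to zero over the Fermi points*. All $N-1$ nonconstant harmonics of $k_\perp$ are degenerate.

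### B. ...and unequal velocities

On a lattice the velocities differ by amounts of order $t_\perp$, and the permutation symmetry is lost. A perturbation that singles out some bands can grow faster than the ray, so continuity alone says nothing about the end of the flow. What is needed is a region that the flow cannot leave. Define

$$r_{ij}=\frac{T_{ij}}{\sqrt{u_iu_j}}\ ,\qquad q_{ij}=\frac{g_{ij}}{\sqrt{u_iu_j}}\ ,\qquad R=\sum_{i\ne j}(r_{ij}^2+q_{ij}^2)\ .$$

**Result 2.** *Take any $N$ and any velocities. Suppose that at some scale all $u_i>0$, all $h_{ij}\le u_i+u_j$, and $R\le10^{-3}$. From then on $R$ does not increase, and no $u_i$ ever falls by as much as one percent. The solution of eqs.(2) diverges at a finite scale, with $\max_iu_i\to\infty$.*

To prove this, consider an interval on which $u_i>0$, $h_{ij}\le\frac98(u_i+u_j)$ and $R\le1/900$. Set

$$\mathcal D=\sum_{i\ne j}(u_i+u_j)(r_{ij}^2+q_{ij}^2)\ ,$$

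so that $\sum_kT_{ik}^2\le\frac12u_i\mathcal D$. For any $j\ne i$,

$$\frac{\dot u_i}{u_i}\ge2u_i+\frac{S_{ij}^2}{2u_i}-\frac{\mathcal D}4\ge\frac32u_i+|S_{ij}|-\frac{\mathcal D}4\ . \tag{7}$$

Inserting this into eqs.(2), and omitting the indices $ij$, gives

$$\begin{aligned}
r\dot r+q\dot q\le{}&\left[-\tfrac18(u_i+u_j)-|S|+2|g|+\tfrac14\mathcal D\right](r^2+q^2)+2|Srq|\\
&+|q|\,r^2\sqrt{u_iu_j}+|r|\sum_{k\ne i,j}u_k|r_{ik}r_{kj}|\ .
\end{aligned}$$

The two terms containing $S$ have a nonpositive sum. Now sum over $i\ne j$. The term with $|g|$ contributes at most $\sqrt R\,\mathcal D$. Each of the last two terms contributes at most $\frac12\sqrt R\,\mathcal D$, the second by the Cauchy–Schwarz inequality. Therefore

$$\tfrac12\dot R\le\left(-\tfrac18+2\sqrt R+\tfrac14R\right)\mathcal D\le-\tfrac1{20}\mathcal D\ .$$

So $R$ does not increase and $\int\mathcal D\le10^{-2}$. By eq.(7), $u_i(\ell)\ge e^{-1/400}u_i(\ell')$ for $\ell'\le\ell$.

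Next, since $\kappa_{ij}\le1$,

$$\frac d{d\ell}(h_{ij}-u_i-u_j)\le2\sum_k(T_{ik}^2+T_{jk}^2)\le(u_i+u_j)\mathcal D\ .$$

This gives $h_{ij}\le1.02\,(u_i+u_j)$. None of the three assumed bounds can be reached, so they hold as long as the solution exists.

Finally, $\dot u_i\ge2u_i^2-\frac14\mathcal Du_i$ forces a divergence at a finite scale. Suppose all $u_i$ stayed bounded up to that scale. Then $T_{ij}$ and $g_{ij}$ would be bounded, and the $u_i$ equation would give $\int S_{ij}^2<\infty$. The $\rho$'s would then be bounded. So would the $S_{ij}$, because their norm obeys $d\ln(1+\|S\|)/d\ell\le C(1+\|S\|)$. Nothing would diverge, so $\max_iu_i\to\infty$. This completes the proof.

The ray (4) lies in the interior of this region: it has $R=0$ and $h_{ij}=\frac N2S_*^2\le u_*$. The symmetric flow therefore enters the region at a finite $\ell$, and so does every sufficiently close flow. Because eqs.(2) are homogeneous, the allowed relative deviation does not depend on the overall strength of the interaction.

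In particular, *for every odd $N$, every filling $0<n<2$ with $n\ne1$, and sufficiently small $t_\perp/t$, the flow of the repulsive Hubbard tube diverges with attractive backscattering in every band*. Triplet pair tunneling and interband backscattering remain small compared with the $u_i$. Weak interchain interactions can be added without changing this.

### C. The ground state

Let the flow be stopped while the couplings are still small. On the ray (4), the only nonlinear terms of the bosonized Hamiltonian are those with $u$ and $S$. They are built from the operators $R_{i\uparrow}L_{i\downarrow}$ and $R_{i\downarrow}L_{i\uparrow}$, whose Majorana factors are disjoint bilinears and all commute. The criterion for bosonization of ref. [5] is thus met for every odd $N$.

The singlet pair operator of band $i$ is proportional to $z_i=e^{i\sqrt2\theta_{\rho i}}\cos\sqrt2\phi_{\sigma i}$. Up to a positive factor and a constant, the potential is

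$$-u\sum_i\cos\sqrt8\phi_{\sigma i}+S\sum_{i\ne j}z_i^*z_j=S\Big|\sum_iz_i\Big|^2-(2u+S)\sum_i|z_i|^2+Nu\ .$$

Both terms are minimal when

$$|z_i|=1\ ,\qquad\sum_iz_i=0\ . \tag{8}$$

All $N$ spin fields are pinned, so *the tube has a full spin gap*. By Result 2, backscattering stays attractive in every band when the velocities differ slightly. The spin gaps are then expected to persist, although their sizes can be very different.

For $N\ge5$, eq.(8) leaves $N-3$ relative phases free. I do not determine here whether fluctuations lock them.

For $N=3$ the only solutions are $z(k_\perp)=e^{i\vartheta}e^{\pm ik_\perp}$. This is a $d_{x^2-y^2}\pm id_{xy}$ state, which breaks time reversal and the transverse reflection. The same frustration mechanism is known from three–band superconductors. [12] Only the total charge mode is massless (C1S0), and pair correlations decay as $r^{-1/(3K_\rho)}$, with $K_\rho$ fixed by the conserved $g_2-g_1/2$. The mode count and the exponent agree with ref. [5]. The $d_{xy}$ pattern $z=(0,1,-1)$ proposed there, however, is not a minimum: it lies higher by $2u+S$.

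To estimate the extent of the chiral state, perturb the $N=3$ ray by $\delta u_i=a_i$, $\delta S_{ij}=s_i+s_j$ and $\delta h_{ij}=\eta_i+\eta_j$, each set summing to zero. These grow as $(\ell_c-\ell)^{-\mu}$, where

$$\mu a=4u_*a+S_*s\ ,\qquad\mu\eta=\tfrac32S_*s\ ,\qquad\mu s=(1+2S_*)s+S_*\eta+\tfrac32S_*a\ .$$

The largest root is $\mu\simeq1.97$. The chiral state should therefore occupy a narrow window $|\delta v|/v\lesssim(g_2/v)^{\mu-1}$. It separates the two phases that Arrigoni [6] found for the two signs of the velocity difference.

## IV. MANY CHAINS

### A. Tubes

The energy $E_c=E_0e^{-\ell_c}$ sets the scale of the gaps. Since the bare couplings are of order $1/N$, one might expect $\ell_c\propto N$. For equal velocities the true scale is much lower.

**Result 3.** *For the tube of section III A, as $N\to\infty$,*

$$\ell_c\simeq\frac{\pi vN^2}{4g_2\ln N}\quad(g_2>g_1>0)\ ,\qquad\ell_c\simeq\frac{\pi vN^2}{2U\ln N}\quad(g_2=g_1=U)\ . \tag{9}$$

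The proof is given in the appendix. The reason is a cancellation. The bare Cooper matrices have rank one and are screened quickly, and this screening removes the intraband repulsion exactly to leading order. What remains is an attraction of relative order $\ln N/N$.

### B. Open ladders

For open boundary conditions and generic Fermi momenta, eqs.(2) still apply. [7] I take equal velocities and even $N$. The standing waves give bare amplitudes

$$\frac{g_{1,2}}{N+1}\left(1+\tfrac12\delta_{ij}+\tfrac12\delta_{i+j,N+1}\right),$$

so the cancellation is spoiled, and each band has a partner $N+1-i$. In this subsection $\gamma_{1,2}=g_{1,2}/[2\pi v(N+1)]$.

**Result 4.** *Assume condition (1). For all sufficiently large even $N$, the flow diverges with each pair of partner bands on the $N=2$ ray (4). All couplings between different pairs, multiplied by $\ell_c-\ell$, tend to zero, and $\ell_c/N$ has a finite positive limit.*

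The dominant pairing amplitude thus has opposite signs on partner bands, as for $d_{x^2-y^2}$ symmetry. The flow also enters the region of Result 2.

For the proof, let $S,T,g,h$ refer to partners and $S_o,T_o,g_o,h_o$ to all other pairs of bands. The variables $u,h,g,S,T$ obey eqs.(3) for $N=2$, with additional terms

$$\tfrac{N-2}2(S_o^2-T_o^2)\ ,\quad\tfrac{N-2}4(S_o^2+3T_o^2)\ ,\quad0\ ,\quad-(N-2)S_o^2\ ,\quad-(N-2)T_o^2\ ,$$

respectively. The remaining equations are

$$\begin{aligned}
\dot S_o&=[2h_o+3u-2S-(N-4)S_o]\,S_o+3g_oT_o\ ,\\
\dot T_o&=[2h_o-u-2T-2g_o-(N-4)T_o]\,T_o+g_oS_o\ ,\\
\dot g_o&=-2g_o^2+T_o(S_o-T_o)\ ,\\
\dot h_o&=\tfrac14(S^2+3T^2)+\tfrac{N-1}4(S_o^2+3T_o^2)\ .
\end{aligned}$$

By homogeneity I may hold $\gamma_{1,2}$ fixed as $N\to\infty$. Consider a bounded interval on which the couplings are bounded and $g_o>0$. There $S_o,T_o\ge0$, and $M=S_o+T_o$ obeys $\dot M\le CM-\frac{N-4}2M^2$. Hence

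$$M\le C'\left[N^{-1}+(1+N\ell)^{-1}\right].$$

It follows that $g_o=\gamma_1/(1+2\gamma_1\ell)+O(1/N)$, so $g_o$ indeed stays positive.

The terms of order $N$ cancel in the shifted variables

$$u+\tfrac12(S_o-T_o)\ ,\quad h+\tfrac14(S_o+3T_o)\ ,\quad g\ ,\quad S-S_o\ ,\quad T-T_o\ .$$

These obey the $N=2$ equations up to an error $O(M)$, whose integral is $O(\ln N/N)$. They therefore converge to the $N=2$ solution with initial values

$$(u,h,g,S,T)=\left(-\tfrac12\gamma_1,\ \gamma_2-\tfrac12\gamma_1,\ \tfrac32\gamma_1,\ \tfrac12(\gamma_2+\gamma_1),\ \tfrac12(\gamma_2-\gamma_1)\right).$$

In the same way $h_o+\frac14(S_o+3T_o)$ converges to $h/2$. Result 1 applies to this limiting solution. Call its divergence scale $\ell_c^0$. The convergence holds on any interval $[0,\ell_1]$ with $\ell_1<\ell_c^0$.

Near $\ell_c^0$, both $2h_o+3u-2S$ and $2h_o-u-2T$ behave as $-1/[8(\ell_c^0-\ell)]$ along the limiting solution. The constant $C$ can thus be chosen independently of $\ell_1$, and so can the resulting bound on $NM(\ell_1)$. Taking $\ell_1$ close to $\ell_c^0$ and then $N$ large, the vector

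$$(u,h,g,S,T,h_o,g_o,NS_o,NT_o)$$

comes as close in direction as we wish to the $N=2$ ray, extended by $h_o=h/2$ and three zeros.

In these nine variables the equations are quadratic, with coefficients bounded uniformly in $N$. The ray and the linearization around it do not depend on $N$. The eigenvalue 2 corresponds to a shift of $\ell_c$. The others are $\pm\frac12$ from $(u,h,S)$, $\pm\frac12$ from $(T,g)$, and $0,0,-\frac18,-\frac18$.

All of these are below 1, so the ray attracts a cone whose opening is independent of $N$. The flow converges to the ray, and $\ell_c\to\ell_c^0$. Here the couplings said to be subleading are $S_o$, $T_o$, $g_o$ and the forward coupling $\rho_o$; the difference $h_o=\rho_o-\rho_i$ grows only through $\rho_i$. Restoring the factor $1/(N+1)$ in $\gamma_{1,2}$ completes the proof.

## V. CONCLUSIONS

The conclusion of ref. [5] that weak repulsion produces sign–changing singlet pairing extends from two and three chains to every odd tube, and to all sufficiently wide even ladders. The proof rests on a permutation symmetry of the linearized model and on inequalities that keep singlet pair tunneling ahead of triplet pair tunneling. For three chains with equal velocities the resulting state is chiral. The influence of the transverse boundary conditions does not fade with increasing width: $\ln(E_0/E_c)$ grows like $N$ for ladders but like $N^2/\ln N$ for tubes.

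Several questions remain open. The tolerance on the velocities in section III B has not been made explicit, and eq.(9) requires equal velocities. Even tubes have additional transverse umklapp processes and are not covered, nor are odd open ladders. Finally, nothing here addresses strong intrachain repulsion, and in particular the spin gap of the three–leg Heisenberg tube.

## APPENDIX A: HOW LONG A WIDE TUBE WAITS

I prove eq.(9). By homogeneity, hold $\gamma_{1,2}$ fixed as $N\to\infty$. Put $L=\ln N$ and $\rho_0=\gamma_2-\gamma_1/2$. The constants $c,C>0$ do not depend on $N$.

Let $I$ be the largest interval starting at $0$ on which

$$u\le N^{-1/2}\ ,\qquad h\le2\rho_0\ ,\qquad g\le2\gamma_1\ ,\qquad\ell\le N/(\rho_0L)\ .$$

On $I$ we have $u\ge-\gamma_1$ and $0\le T\le S$, so $|\dot S/S+(N-2)S|\le C$. Hence $NS(1)\ge c$ and

$$S\le C\left[\frac1N+\frac1{1+N\ell}\right],\qquad\int_0^\ell S=O\!\left(\frac{\ell+L}N\right),\qquad\int_IS^2=O\!\left(\frac1N\right). \tag{A1}$$

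The terms of order $N$ cancel in $z=h+\frac14(S+3T)$ and $y=u+\frac12D$. These start at $\rho_0$ and $0$, and obey $\dot z=O(S)$ and

$$\dot y=2u^2+2wT+D\left[h+\tfrac12(\Sigma+3u-g)\right]. \tag{A2}$$

It follows that $z=\rho_0+O((\ell+L)/N)$ and $g=\gamma_1/(1+2\gamma_1\ell)+O(1/N)$. The bounds on $h$ and $g$ are therefore never reached.

*Early stage, $\ell\le\ell_1=L^{1/2}$.* By eqs.(A1) and (A2), $y=O(L/N)$ and $\int u^2=O(1/N)$. For $\ell\le1$, $w$ equals $\gamma_1$ and the bracket in eq.(A2) equals $\gamma_2-\gamma_1$, both up to $O(\ell+S+L/N)$. Thus

$$y(\ell_1)=2\gamma_1\int_0^1T+(\gamma_2-\gamma_1)\int_0^1D+O(\ell_1/N)\ .$$

If $\gamma_2>\gamma_1$, integrating $\dot T/T$ and $\dot S/S$ gives

$$L-C\le(N-2)\int_0^1T\le(N-2)\int_0^1S\le L+C\ .$$

If $\gamma_2=\gamma_1$, then $T(0)=0$ and $\dot T\le CS$. So $T\le\min(CL/N,S)$ on $[0,1]$, and $\int_0^1T=O(\ln L/N)$. In both cases

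$$u(\ell_1)=(a+o(1))\,L/N\ ,$$

with $a=2\gamma_1$ for $\gamma_2>\gamma_1$ and $a=0$ for $\gamma_2=\gamma_1$.

*Slow stage.* For $\ell\ge1$ in $I$ we have $h=\rho_0+o(1)$ and $u=o(1)$. The quantities $\sigma=NS$ and $\tau=NT$ obey

$$\dot\sigma=\sigma\,[2\rho_0-\sigma+O(1/\ell)+o(1)]\ ,\qquad\dot\tau=\tau\,[2\rho_0-\tau+O(1/\ell)+o(1)]+g\sigma\ .$$

Both are bounded above, and both are at least $c$ at $\ell=1$. For $\tau$ this follows from the source $g\sigma$ on $[\frac12,1]$. Hence both equal $2\rho_0+o(1)$, uniformly for $\ell\ge\ell_1/2$.

By eqs.(6), the ratio $\xi=ND/w$ then satisfies

$$\dot\xi=8\rho_0+o(1)-(2\rho_0+o(1))\,\xi-O(\xi^2/N)\ ,$$

where the last term is nonpositive. Since $\xi(\ell_1/2)\le C\ell_1$, we get $\xi=4+o(1)$ for $\ell\ge\ell_1$. The equation for $u$ becomes

$$\dot u=2u^2+\frac{8\rho_0+o(1)}N\left(u+\frac{1+o(1)}{2\ell}\right). \tag{A3}$$

Up to $\ell_2=N/L^{3/2}$, the terms containing $u$ contribute only $o(L/N)$. Therefore

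$$u(\ell_2)=(a+4\rho_0+o(1))\,L/N\ .$$

*Final stage.* Beyond $\ell_2$, the second term of eq.(A3) is $o(u^2)$. So $u$ reaches $N^{-1/2}$ at $\ell=(1+o(1))/[2u(\ell_2)]$, before the limit imposed on $\ell$. After that, $\dot u\ge2u^2$ leaves at most $\sqrt N/2$ until the divergence. Hence

$$\ell_c\simeq\frac N{2(a+4\rho_0)\ln N}\ .$$

Now $a+4\rho_0$ equals $4\gamma_2$ for $\gamma_2>\gamma_1$, and $2\gamma_2$ for $\gamma_2=\gamma_1$. Substituting $\gamma_2=g_2/(2\pi vN)$ gives eq.(9).

[1] J. Sólyom, Adv. Phys. **28**, 201 (1979).

[2] M. Fabrizio, Phys. Rev. B **48**, 15838 (1993).

[3] H. J. Schulz, Phys. Rev. B **53**, R2959 (1996).

[4] L. Balents and M. P. A. Fisher, Phys. Rev. B **53**, 12133 (1996).

[5] H. J. Schulz, *Coupled Luttinger liquids*, cond-mat/9605075.

[6] E. Arrigoni, Phys. Lett. A **215**, 91 (1996); cond-mat/9509145.

[7] H.-H. Lin, L. Balents, and M. P. A. Fisher, Phys. Rev. B **56**, 6569 (1997); cond-mat/9703055.

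[8] U. Ledermann, K. Le Hur, and T. M. Rice, Phys. Rev. B **62**, 16383 (2000).

[9] M.-S. Chang, W. Chen, and H.-H. Lin, cond-mat/0508660; see also cond-mat/0306159.

[10] Y. Gannot, Y.-F. Jiang, and S. A. Kivelson, Phys. Rev. B **102**, 115136 (2020).

[11] H.-H. Lin, L. Balents, and M. P. A. Fisher, Phys. Rev. B **58**, 1794 (1998).

[12] D. F. Agterberg, V. Barzykin, and L. P. Gor'kov, Phys. Rev. B **60**, 14868 (1999).
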